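\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\P{\mathbb{P}}
\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\RG{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[The cuspidal block of $\overline{M}_{0,n}$]{Equivariant exceptional collections for the cuspidal block of $\overline{M}_{0,n}$}
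\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cuspidal block of the derived category of $\M_{0,n}$ consists of the objects that push forward to zero under every forgetful map. Castravet and Tevelev asked whether it has a full $S_n$-equivariant exceptional collection. We prove that it does for all $n$. Hence the spaces $\M_{0,n}$ carry a system of full exceptional collections closed under both relabeling and forgetful pullback. The proof rests on an invariant subcategory supported on the boundary, whose quotient is generated by explicit $\mathrm{SL}_2$-equivariant bundles on $(\P^1)^n$.
\end{abstract}
\maketitle

\section{Introduction}

The moduli spaces $\M_{0,n}$ of stable pointed rational curves are related by permutations of the marked points and by forgetful maps, and one would like to describe their derived categories in a way that respects both. Kapranov's construction \cite{Kap} and Orlov's blow-up formula \cite{Orl} give full exceptional collections, but these single out a marked point (see also \cite{MS, BFK}). Manin and Orlov conjectured that an $S_n$-equivariant collection exists, and Castravet and Tevelev proved this in the series \cite{CT1, CT2, CT3}. Their construction goes through the symmetric GIT quotient of $(\P^1)^n$, to which the forgetful maps do not descend.

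To bring in the forgetful maps, write $\M_N$ for the moduli space with markings in a finite set $N$, and $\cD_N$ for its bounded derived category. For $E\subseteq N$, let $\pi_E:\M_N\to\M_E$ remember only the points of $E$, and let $\varphi_i=\pi_{N\setminus i}$. The \emph{cuspidal block} is
\[
\cC_N=\{Y\in\cD_N:\ \varphi_{i*}Y=0\text{ for all }i\in N\}.
\]
By \cite{CT1}, there is a semi-orthogonal decomposition
\begin{equation}\label{eq:cusp}
\cD_N=\big\langle \{\pi_E^*\cC_E\}_{E\subseteq N,\ |E|\geq 4},\ \cO\big\rangle,
\end{equation}
with the sets $E$ ordered by decreasing size. The following is posed as an open problem in the introduction of \cite{CT3}.

\begin{problem}[Castravet--Tevelev]\label{prob}
Does $\cC_N$ have a full $S_N$-equivariant exceptional collection?
\end{problem}

The analogous problem for Losev--Manin spaces is solved in \cite{CT1}. Our main result is a positive answer to Problem \ref{prob} for every $N$ (Theorem \ref{thm:main} and Corollary \ref{cor:main}). By Equation (\ref{eq:cusp}), this strengthens the Manin--Orlov conjecture. We do not use the known solution of that conjecture.

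The proof has three parts. In Section \ref{sec:tails} we define the \emph{tail subcategory} $\cT_N\subseteq\cD_N$, generated by certain objects supported on curves with at least two disjoint tails. It is invariant, it is preserved by forgetful maps, and it decomposes into derived categories of heavy/light moduli spaces with fewer marked points. Requiring two tails lets us define and order the pieces without choosing a root or a central component of the curve. In Section \ref{sec:quotient} we identify $\cD_N/\cT_N$ with a category of equivariant complexes on $(\P^1)^N$, in which forgetting a point is projection away from a factor (Theorem \ref{thm:equiv}). In Section \ref{sec:main} we combine the two descriptions by induction. The generators of $\cT_N$ are not cuspidal, but those that we need become so in the graded pieces of a filtration, and this suffices.

Several ingredients come from earlier work. Reduction to heavy/light spaces is used in \cite{BM} and \cite{CT1, CT3}. The equivariant bundles of Section \ref{sec:quotient} are, up to duality, those from which Castravet and Tevelev obtain their bundles $F_{l,E}$, although our range of indices is different. We also follow \cite{CT3} in comparing equivariant cohomology with cohomology on GIT quotients by the method of \cite{Tel, HL}.

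We use the following conventions. The ground field is $\mathbb{C}$, and $\M_N$ is a point if $|N|\leq 3$. All functors are derived, and $\Hom$ includes all degrees. An object $A$ is \emph{acyclic} if $\RG(A)=0$. The cotangent line bundle at the marked point $r$ is $\psi_r$. In a semi-orthogonal decomposition there are no morphisms from later components to earlier ones. As in \cite{CT3}, an exceptional collection is \emph{equivariant} for a finite group if the group permutes its members and each member has an equivariant structure for its stabilizer. We need three formal facts about a decomposition $\cA=\langle\cA_1,\dots,\cA_s\rangle$ into admissible subcategories.
\begin{enumerate}
\item[(A)] A subcategory $\cA'$ generated by some of the components is admissible. The other components embed in $\cA/\cA'$ and decompose it, in the same order. This follows by mutation \cite{BK}.
\item[(B)] If a finite group permutes the components, and each has a full exceptional collection equivariant for its stabilizer, then $\cA$ has a full equivariant exceptional collection.
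\item[(C)] Let $F$ be an exact functor such that $F(\cA_1),\dots,F(\cA_s)$ are again semi-orthogonal. Then $F$ kills an object if and only if it kills each of its components.
\end{enumerate}
Projections onto invariant admissible subcategories are equivariant functors, so equivariant structures pass between a quotient and the corresponding orthogonal complement.

\section{The tail subcategory}\label{sec:tails}

A \emph{tail} of $N$ is a subset $S$ with $3\leq|S|\leq|N|-2$. Let $S^+=S\sqcup\{\bullet\}$, and let $N/S$ be obtained from $N$ by collapsing $S$ to one element. The corresponding boundary divisor is
\[
\iota_S:\Delta_S=\M_{S^+}\times\M_{N/S}\hookrightarrow\M_N .
\]
Its normal bundle is $\psi^{-1}\boxtimes\psi^{-1}$, where $\psi$ without an index is the cotangent line at the node. By \cite{Kap}, $\psi$ is the pullback of $\cO(1)$ under a birational morphism $\M_{S^+}\to\P^{|S|-2}$. Hence
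\begin{equation}\label{eq:acyclic}
\RG(\M_{S^+},\psi^{-a})=0\quad\text{for }1\leq a\leq|S|-2 .
\end{equation}
We call an integer in this range a \emph{label} for $S$.

For $L\subsetneq N$, let $\cU_L\subseteq\cD_N$ be generated by the objects $\iota_{S*}(A\boxtimes B)$, where $S\subseteq L$ is a tail, $A$ is acyclic, and $B$ is arbitrary. By adjunction, an object of ${}^\perp\cU_L$ restricts on each such $\Delta_S$ to a pullback from $\M_{N/S}$.

\begin{lemma}\label{lem:U}
The subcategory $\cU_L$ is admissible. It is generated by the objects $\iota_{S*}(\psi^{-a}\boxtimes B)$, where $S\subseteq L$ is a tail and $a$ is a label. If $L=N\setminus r$ and $|N|\geq3$, then
\[
\cD_N=\langle\cU_L,\psi_r^{3-|N|},\dots,\psi_r^{-1},\cO\rangle .
\]
\end{lemma}

\begin{proof}
Give the points outside $L$ weight one, and lower the weights on $L$ uniformly until every tail in $L$ has total weight at most one. Hassett's reduction morphism $\rho$ is an iterated blow-up with smooth centers, namely the strict transforms of the loci where a tail $S\subseteq L$ collides, in order of decreasing $|S|$ (\cite{Has}; see also \cite[Section 2]{CT3}). The exceptional divisor belonging to $S$ has total transform $\Delta_S$.

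By Orlov's formula, $\ker\rho_*$ is admissible, and it is generated by objects $\iota_{S*}(\cO(a\Delta_S)|_{\Delta_S}\otimes(\cO\boxtimes B))$ with $1\leq a\leq|S|-2$. These have the stated form. Conversely, $\rho_*$ kills $\cU_L$, because $\rho|_{\Delta_S}$ factors through $\M_{N/S}$. For $L=N\setminus r$, the morphism $\rho$ is Kapranov's map to $\P^{|N|-3}$.
\end{proof}

Thus for $|N\setminus L|\geq2$, the quotient $\cD_N/\cU_L\cong{}^\perp\cU_L$ is the derived category of the heavy/light space with light points $L$.

A \emph{tail system} is a non-empty set $\bS$ of pairwise disjoint tails. Write $R=N\setminus\bigcup_{S\in\bS}S$. The divisors $\Delta_S$ meet transversally in
\[
\iota_\bS:\Delta_\bS=\prod_{S\in\bS}\M_{S^+}\times\M_{\bS\sqcup R}\hookrightarrow\M_N .
\]
We allow $\bS=\{S,N\setminus S\}$, in which case $\Delta_\bS=\Delta_S$. Given labels $a=(a_S)_{S\in\bS}$, with sum $|a|$, define
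\[
\Phi_{\bS,a}:\cD_{\bS\sqcup R}\to\cD_N,\qquad
\Phi_{\bS,a}(B)=\iota_{\bS*}\big((\boxtimes_{S\in\bS}\,\psi^{-a_S})\boxtimes B\big).
\]
The \emph{tail subcategory} $\cT_N$ is generated by the images of the $\Phi_{\bS,a}$ with $|\bS|\geq2$. For these systems we call
\[
\cH_{\bS,a}=\Phi_{\bS,a}({}^\perp\cU_R)
\]
a \emph{tail block}. By Lemma \ref{lem:U}, $\Phi_{\bS,a}(\cU_R)$ is generated by images of functors with one more tail. Descending induction on $j\geq2$ therefore shows that the images with $|\bS|\geq j$ and the tail blocks with $|\bS|\geq j$ generate the same subcategory.

Write $\bS\preceq\bT$ if every member of $\bT$ contains a member of $\bS$. This is a partial order on tail systems.

\begin{lemma}\label{lem:sod}
Let $|\bS|,|\bT|\geq2$.
\begin{enumerate}
\item If a tail $T$ contains no member of $\bS$ and $A$ is acyclic, then $\Hom(\cH_{\bS,a},\iota_{T*}(A\boxtimes B'))=0$ for all $B'$.
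\item The functor $\Phi_{\bS,a}$ is fully faithful.
\item $\Hom(\cH_{\bS,a},\cH_{\bT,b})=0$ unless either $\bS\prec\bT$, or $\bS=\bT$ and $a_S\geq b_S$ for all $S$.
\end{enumerate}
Hence $\cT_N$ is admissible, and the tail blocks form a semi-orthogonal decomposition of it.
\end{lemma}

\begin{proof}
For (1), note that $T$ does not contain the complement of any $S\in\bS$, since that complement contains another member of $\bS$. So either $\Delta_T$ misses $\Delta_\bS$, or the two meet transversally. In the second case $T\subsetneq S$ for some $S\in\bS$, or $T\subseteq R$. If $T\subsetneq S$, the bundle $\psi$ on $\M_{S^+}$ is trivial along the factor $\M_{T^+}$. If $T\subseteq R$, the same holds for $B\in{}^\perp\cU_R$. By base change, $\iota_T^*\Phi_{\bS,a}(B)$ is pulled back from $\M_{N/T}$, and (1) follows from $\RG(A)=0$. This proves (3) for $\bS\neq\bT$.

Next we compute $\Hom(\Phi_{\bS,a}(B),\Phi_{\bS,b}(B'))$. It is an iterated extension of Hom complexes on $\Delta_\bS$, twisted by the normal bundles of a subset $I$ of the divisors that cut out $\Delta_\bS$. By the K\"unneth formula, each of these has, for every $S\in\bS$, a tensor factor
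\[
\RG(\M_{S^+},\psi^{a_S-b_S-\epsilon_S}),
\]
where $\epsilon_S=1$ if $\Delta_S\in I$ and $\epsilon_S=0$ otherwise. If $a_S<b_S$, this factor vanishes by (\ref{eq:acyclic}). If $a=b$, only $I=\emptyset$ contributes, and it gives $\Hom(B,B')$.
\end{proof}

\begin{lemma}\label{lem:forget}
Let $i\in N$.
\begin{enumerate}
\item If $i\in R$ and $\bS$ is also a tail system of $N\setminus i$, which is automatic for $|\bS|\geq2$, then $\varphi_{i*}\Phi_{\bS,a}(B)=\Phi_{\bS,a}(\varphi_{i*}B)$.
\item Suppose that $i\in S\in\bS$. If $|S|=3$, then $\varphi_{i*}\Phi_{\bS,a}(B)=0$. Otherwise this object is generated by the $\Phi_{\bS',a'}(B)$ with $|a'|<|a|$, where $\bS'$ is obtained by removing $i$ from $S$.
\item Let $\bS$ be a tail system of $N\setminus i$. Modulo the images of the $\Phi_{\bS,a'}$ with $|a'|<|a|$, there is a triangle
\[
\bigoplus_{\bS'}\Phi_{\bS',a}(B)\to\varphi_i^*\Phi_{\bS,a}(B)\to\Phi_{\bS,a}(\varphi_i^*B),
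\]
where $\bS'$ runs over the systems obtained by adding $i$ to one tail.
\end{enumerate}
In particular, $\varphi_{i*}$ and $\varphi_i^*$ preserve the tail subcategories. They also preserve the subcategories $\cU_L$ and $\cU_{L\setminus i}$ if $i\in L$ and $|N\setminus L|\geq2$.
\end{lemma}

\begin{proof}
Part (1) is clear. Let $i\in S$, and let $\sigma$ be the section of the universal curve $\varphi_i:\M_{S^+}\to\M_{(S\setminus i)^+}$ given by $\bullet$. Then
\begin{equation}\label{eq:psi}
\psi=(\varphi_i^*\psi)(\sigma),\qquad \cO(\sigma)|_\sigma=\psi^{-1}.
\end{equation}
Therefore $\psi^{-a}$ is a subsheaf of $(\varphi_i^*\psi^{-a})(-\sigma)$, and the quotient is filtered by the sheaves $\sigma_*\psi^{-a'}$ with $1\leq a'<a$. Since $\varphi_{i*}\cO(-\sigma)=0$, we obtain (2).

For (3), the preimage $C$ of $\Delta_\bS$ is the restriction of the universal curve, so there is an exact sequence
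\[
0\to\bigoplus_{\bS'}\cO_{\Delta_{\bS'}}(-\sigma)\to\cO_C\to\cO_{\Delta_\bS}\to0
\]
on $\M_N$. Tensor it with the pullback of $(\boxtimes\,\psi^{-a_S})\boxtimes B$, and apply the same comparison on each $\Delta_{\bS'}$. The extra terms have smaller labels and are supported on $\sigma\subseteq\Delta_\bS$.
\end{proof}

For a single tail, set $\cO_{S,a}=\iota_{S*}(\psi^{-a}\boxtimes\cO)$.

\begin{lemma}\label{lem:gen}
Modulo $\cT_N$, we have $\iota_{S*}(\psi^{-a}\boxtimes B)\cong\RG(B)\otimes\cO_{S,a}$. For any $r\in N$, the category $\cD_N$ is generated by $\cT_N$, by $\cO$, and by the bundles $\pi_E^*\psi_r^{-a}$ with $r\in E$ and $1\leq a\leq|E|-3$.
\end{lemma}

\begin{proof}
For the first claim we may assume that $B$ is acyclic. Apply Lemma \ref{lem:U} to $\M_{N/S}$, with the node as distinguished point. It shows that $B$ is generated by the $\psi^{-b}$, with $b$ a label for $N\setminus S$, and by objects $\iota_{T*}(\psi^{-b}\boxtimes B')$. These give the tail systems $\{S,N\setminus S\}$ and $\{S,T\}$.

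Let $\cA$ be the subcategory generated by the objects in the second claim. By induction on $|N|$ and Lemma \ref{lem:forget}, it contains $\varphi_i^*\cD_{N\setminus i}$ for all $i\neq r$. By Lemma \ref{lem:U} and the first claim, it suffices to prove $\cO_{S,a}\in\cA$ whenever $r\notin S$. Put $\cO_{N\setminus r,a}=\psi_r^{-a}\in\cA$, and argue by increasing induction on $a$ and then decreasing induction on $|S|$. Choose $i\notin S\cup r$. Modulo $\cT_N$ and objects with smaller labels, $\varphi_i^*\cO_{S,a}$ is an extension of $\cO_{S,a}$ by $\cO_{S\cup i,a}$. This is Lemma \ref{lem:forget}(3) if $S$ is a tail of $N\setminus i$, and it follows from (\ref{eq:psi}) if $S=N\setminus\{i,r\}$. Hence $\cO_{S,a}\in\cA$.
\end{proof}

\begin{example}\label{ex}
The tail subcategory is zero for $n\leq5$. For $n=6$ it is generated by the ten sheaves $\cO(-1,-1)$ on the boundary divisors $\P^1\times\P^1$. For $n=7$ there are $35$ systems with tails of sizes $3$ and $4$, each with two choices of labels, and $70$ systems with two tails of size $3$. Each of these $140$ tail blocks is generated by one exceptional object.
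\end{example}

\section{Exceptional collections for the quotient}\label{sec:quotient}

Let $G=\mathrm{SL}_2$, and let $V_l$ be its irreducible representation of dimension $l+1$, with $V_{-1}=0$. On $(\P^1)^N$, let $\cO(-E)$ have degree $-1$ on the factors in $E$ and degree $0$ on the others. The $G$-equivariant derived category $D_G((\P^1)^N)$ has a semi-orthogonal decomposition indexed by the subsets $E\subseteq N$, in which the component of an object $X$ is
\begin{equation}\label{eq:comp}
\RG(X(-E))[|E|]\otimes\cO(-E).
\end{equation}
Equivariant morphisms are given by
\begin{equation}\label{eq:hom}
\Hom(V_l(-E),V_{l'}(-E'))=
\begin{cases}
(V_l\otimes V_{l'}\otimes V_1^{\otimes|E\setminus E'|})^G&\text{if }E'\subseteq E,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $\cW_N$ be the subcategory generated by $\cO$ and the bundles
\begin{equation}\label{eq:window}
V_l(-E),\qquad E\subseteq N,\quad 0\leq l\leq|E|-4,\quad l\equiv|E|\pmod 2 .
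\end{equation}
These generators form an exceptional collection when ordered by decreasing $|E|$.

Let $\P^1[N]=\M_{0,N}(\P^1,1)$ be the Fulton--MacPherson space \cite{FM}, with its morphisms
\[
\M_N\xleftarrow{\ p\ }\P^1[N]\xrightarrow{\ q\ }(\P^1)^N .
\]
For $|S|\geq2$, let $\Theta_S\cong\M_{S^+}\times\P^1[N/S]$ be the divisor on which $S$ has bubbled off. The morphism $q$ blows up the diagonals in order of decreasing $|S|$. The center belonging to $S$ has codimension $|S|-1$, and its exceptional divisor has total transform $\Theta_S$ \cite{Li}. We study the $S_N$-equivariant functor
\[
\Psi=q_*p^*:\cD_N\to D_G((\P^1)^N).
\]
Note that $\Psi(\cO)=\cO$. For a generic weight vector $u$ whose stable locus $\Omega_u\subseteq(\P^1)^N$ is non-empty, let $\rho_u:\M_N\to Q_u$ be the birational morphism to the GIT quotient \cite{Kap, Has}.

\begin{lemma}\label{lem:Psi}
The functor $\Psi$ has the following properties.
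\begin{enumerate}
\item It commutes with pullback and pushforward along forgetful maps.
\item The restriction of $\Psi(Y)$ to $\Omega_u$ is naturally the pullback of $\rho_{u*}Y$.
\item If $S$ is a tail and $A\in\cD_{S^+}$ is acyclic, then $\Psi(\iota_{S*}(A\boxtimes\cO))=d_{S*}\Psi(A)$. Here $d_S:(\P^1)^{S^+}\to(\P^1)^N$ places all points of $N\setminus S$ at $\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is trivial for $|N|\leq3$. Otherwise consider the morphisms
\[
\P^1[N]\to\P^1[N\setminus i]\times\P^1,\qquad
\P^1[N]\to\P^1[N\setminus i]\times_{\M_{N\setminus i}}\M_N .
\]
Both are maps between families of genus zero nodal curves over $\P^1[N\setminus i]$ that only contract rational trees. So both push $\cO$ forward to $\cO$, and (1) follows from the projection formula and flat base change.

A point of $q^{-1}(\Omega_u)$ is a stable curve with a parametrization of its unique $u$-stable component. Thus $q^{-1}(\Omega_u)=\Omega_u\times_{Q_u}\M_N$ (compare \cite{HK}), and (2) is again flat base change.

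For (3), write $S^c=N\setminus S$. Then $p^*\Delta_S=\Theta_S+\Theta_{S^c}$, and we use
\[
0\to\cO_{\Theta_S}(-\Theta_{S^c})\to\cO_{p^*\Delta_S}\to\cO_{\Theta_{S^c}}\to0 .
\]
On $\Theta_S$, both $q$ and the bundle $\cO(-\Theta_{S^c})$ come from the factor $\P^1[N/S]$. Since $A$ is acyclic, the first term contributes zero. The last term lives on $\Theta_{S^c}\cong\P^1[S^+]\times\M_{N/S}$ and contributes $d_{S*}\Psi(A)$.
\end{proof}

\begin{lemma}\label{lem:image}
The image of $\Psi$ is contained in $\cW_N$.
\end{lemma}

\begin{proof}
By (\ref{eq:comp}) and Lemma \ref{lem:Psi}(1), we need only examine the component with $E=N$, for every $N$. For $n=|N|\leq3$ the claim follows from $\Psi(\cO)=\cO$, so let $n\geq4$. With $\Lambda=q^*\cO(1,\dots,1)$, the representation in this component is a shift of $\RG(\M_N,Y\otimes p_*\Lambda^{-1})$.

By duality, $p_*\Lambda^{-1}$ is a shift of the dual of $p_*(\omega_p\otimes\Lambda)$. Since $\Lambda$ is nef and big, relative Kawamata--Viehweg vanishing shows that the latter is a sheaf. It is torsion free, so each of its non-zero isotypic summands occurs over a general point of $\M_N$. The fiber of $p$ over such a point $(x_i)$ is birational, over $(\P^1)^N$, to the space $\P^3$ of $2\times2$ matrices blown up along the $n$ disjoint lines $\{g:gx_i=0\}$. If $H$ is the hyperplane class and $e_i$ are the exceptional divisors, then on this model
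\[
\omega\otimes\Lambda=\cO\big(-4H+\textstyle\sum e_i+\sum(H-e_i)\big)=\cO((n-4)H).
\]
The sections of $\omega\otimes\Lambda$ do not depend on the smooth model. They form the representation $\Sym^{n-4}(V_1\oplus V_1)$, which contains only $V_l$ with $l\leq n-4$ and $l\equiv n\pmod2$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $\Psi$ induces an equivalence $\cD_N/\cT_N\cong\cW_N$.
\end{theorem}

\begin{proof}
We may assume $n=|N|\geq4$. Choose $r\in N$ and an integer $c\equiv n-1\pmod 2$ with $1\leq c\leq n-3$. Let $w$ be the weight vector with $w_r=c$ and all other entries $1$. Write $w(S)=\sum_{i\in S}w_i$ and $h=w(N)/2$. Fix a small generic perturbation $u$ of $w$, and call $S$ \emph{unstable} if $u(S)>u(N)/2$. An unstable set has $w(S)\geq h$ and $|S|\geq2$. The bundle $\cO(w)$ descends to $Q_u$, and we let $\cL_w$ be its pullback to $\M_N$.

We first claim that
\begin{equation}\label{eq:PsiL}
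\Psi(\cL_w^{-1})=\cO(-w).
\end{equation}
The equivariant bundles $p^*\cL_w$ and $q^*\cO(w)$ agree on $q^{-1}(\Omega_u)$. So $p^*\cL_w=q^*\cO(w)(-\sum m_S\Theta_S)$, with the sum over unstable $S$. Consider a general point of $\P^1[N]$ with $S$ over $0$ and its complement over $\infty$. It is fixed by the maximal torus, whose weights we normalize so that $\cO(1)$ has weight $1$ at $0$. The bundles $p^*\cL_w$, $q^*\cO(w)$ and $\cO(\Theta_S)$ have weights $0$, $2w(S)-2h$ and $2$ there. Hence $m_S=w(S)-h$. Since $h\geq2$ and $c\leq h-1$, we have $0\leq m_S\leq|S|-2$. These multiplicities are smaller than the codimensions of the centers, so $q_*\cO(\sum m_S\Theta_S)=\cO$. This proves (\ref{eq:PsiL}).

Next we claim that, for $X\in\cW_N$, restriction to $\Omega_u$ does not change $\Hom(\cO(-w),X)$. This is an instance of Teleman's quantization theorem \cite{Tel, HL}, and we give the weight count. The complement of $\Omega_u$ is stratified by the loci where an unstable set $S$ collides and no further point joins it. The normal bundle $\nu$ of such a stratum is a sum of $|S|-1$ copies of $\cO(2)$ at the collision point. Local cohomology of $X(w)$ along it is filtered by shifts of $X(w)\otimes\det\nu\otimes\Sym^k\nu$.

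Moving the collision point to $0$ turns their equivariant cohomology into cohomology of a Borel subgroup acting on the affine space $(\P^1\setminus0)^{N\setminus S}$. Functions on this space, the bundles $\Sym^k\nu$, and the dual of the Lie algebra of the unipotent radical all have non-negative weights. It is therefore enough that $X(w)\otimes\det\nu$ have positive weights at the torus-fixed point. This is clear for $X=\cO$. For $X=V_l(-E)$ as in (\ref{eq:window}), the weights are at least
\[
-l-|E\cap S|+|E\setminus S|+2(|S|-1)\ \geq\ 2+2|S|-2|E\cap S|\ >\ 0,
\]
which proves the claim.

Now let $Y\in\cD_N$, and consider
\[
\Hom(\cL_w^{-1},Y)\xrightarrow{\ \Psi\ }\Hom(\cO(-w),\Psi(Y))\to\Hom_{Q_u}(\cO(-w),\rho_{u*}Y).
\]
The composite is an isomorphism by Lemma \ref{lem:Psi}(2) and adjunction. The second map is an isomorphism by Lemma \ref{lem:image} and the last claim. Hence so is the first.

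Let $\cB\subseteq\cD_N$ be generated by $\cO$ and all pullbacks $\pi_E^*\cL_w^{-1}$, with $w$ chosen as above on $E$. We claim that $\Psi$ is an isomorphism on $\Hom(X,Y)$ for all $X\in\cB$ and $Y\in\cD_N$. For a generator $X$ pulled back from $\M_E$, use the triangle $\pi_E^*\pi_{E*}Y\to Y\to Y'$ and Lemma \ref{lem:Psi}(1). Both Hom spaces vanish for $Y'$, and for the first term the assertion reduces to the one just proved on $\M_E$. For $X=\cO$ take $E=\emptyset$.

On the factor $r$ there is an exact sequence
\[
0\to\cO(-c)\to V_{c-1}(-1)\to V_{c-2}\otimes\cO\to0 .
\]
As $c$ varies, $c-1$ takes all the values of $l$ allowed in (\ref{eq:window}). By (\ref{eq:PsiL}) and induction on $|E|$, the image of $\cB$ contains every generator of $\cW_N$. Thus $\Psi:\cB\to\cW_N$ is an equivalence. In particular $\cB$ has a full exceptional collection, so it is admissible, and $\cB^\perp=\ker\Psi$.

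It remains to show that $\ker\Psi=\cT_N$. Of two disjoint tails, at least one, say $S$, is not unstable, and then $\rho_u$ contracts the factor $\M_{S^+}$. By (\ref{eq:acyclic}), $\Hom(\cL_w^{-1},\cT_N)=0$, and likewise $\Hom(\cO,\cT_N)=0$. Since pushforward preserves tail subcategories, $\cT_N\subseteq\cB^\perp=\ker\Psi$.

Conversely, let $\cB'$ be generated by $\cO$ and the bundles $\pi_E^*\psi_r^{-a}$ of Lemma \ref{lem:gen}. Kapranov's morphism is one of the $\rho_u$, so Lemma \ref{lem:Psi} gives $\ker\Psi\subseteq\cB'^\perp$. Thus $\cT_N$ and $\cB'$ are semi-orthogonal. They generate $\cD_N$, so $\cB'^\perp=\cT_N$.
\end{proof}

The induction in the next section also requires the heavy/light version of this quotient. Let $N=L\sqcup J$ with $|J|\geq2$, and let $\cZ_L\subseteq\cW_N$ be generated by $\Psi(\cU_L)$.

\begin{proposition}\label{prop:adapted}
For each $k\geq0$ there is an $S_J$-equivariant exceptional collection $\mathfrak X_k$ in $D_G((\P^1)^J)$, with an invariant subcollection $\mathfrak Z_k$, such that the following holds for every $L$. The objects
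\[
\cO(-E)\boxtimes X,\qquad E\subseteq L,\quad X\in\mathfrak X_{|E|},
\]
ordered by decreasing $|E|$, form a full exceptional collection in $\cW_N$, and those with $X\in\mathfrak Z_{|E|}$ generate $\cZ_L$.
\end{proposition}

\begin{proof}
For $m\in\mathbb Z$, let $\cY_m\subseteq D_G((\P^1)^J)$ be generated by the bundles $V_{m+|I|}(-I)$, where $I\subseteq J$ and $m+|I|\geq0$. By (\ref{eq:hom}),
\begin{equation}\label{eq:m}
\Hom(\cY_m,\cY_{m'})=0\quad\text{for }m>m'.
\end{equation}
From now on the integers $m$ and $t$ have the parity of $k$. By the definition of $\cW_N$, the collection $\mathfrak X_k$ must generate the same subcategory as the $\cY_m$ with $m\leq k-4$, together with $\cO$ if $k=0$.

We next determine $\cZ_L$, which is zero if $|L|\leq2$. By Lemma \ref{lem:gen}, it is generated by the $\Psi(\cO_{S,a})$ with $S\subseteq L$. Apply Lemma \ref{lem:Psi}(3) on both $\M_N$ and $\M_{L^+}$. It shows that $\cZ_L$ is generated by the $d_{L*}\Psi(A)$ with $A\in\cD_{L^+}$ acyclic. By Theorem \ref{thm:equiv}, these $\Psi(A)$ form the subcategory generated by the bundles (\ref{eq:window}) on $(\P^1)^{L^+}$. For fixed $E\subseteq L$ of size $k$, those bundles are
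\[
\cO(-E)\boxtimes(V_l\otimes\cO)\ \ (l=k-4,k-6,\dots),\qquad
\cO(-E)\boxtimes V_l(-1)\ \ (l=k-3,k-5,\dots).
\]
On $\P^1$, the bundle $V_l\otimes\cO$ is filtered by $\cO(-l),\cO(2-l),\dots,\cO(l)$. Taken in order of increasing $l$, each of the bundles above involves exactly one new $\cO(t)$. Hence $\mathfrak Z_k$ must generate the same subcategory as
\begin{equation}\label{eq:diag}
\delta_{J*}\cO(t),\qquad 2-k\leq t\leq k-4,
\end{equation}
where $\delta_I:\P^1\to(\P^1)^I$ denotes the diagonal.

For $k\leq2$ this list is empty, and we take the given bundles as $\mathfrak X_k$. Let $k\geq3$. For $\emptyset\neq I\subseteq J$, $m\geq-1$ and $t\geq0$, put
\[
Z_{I,m}=\delta_{I*}\cO(-m-2)\boxtimes\cO_{(\P^1)^{J\setminus I}},\qquad Z'_t=\delta_{J*}\cO(t).
\]
These sheaves are exceptional, because the normal bundle of a diagonal is a sum of copies of $\cO(2)$, and $\RG(\P^1,\cO(2j))^G=0$ for $j>0$. Let $\mathfrak X_k$ consist of the following, in this order:
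\begin{enumerate}
\item the $Z'_t$ with $0\leq t\leq k-4$, by decreasing $t$;
\item the generating bundles of the $\cY_m$ with $m\leq-2$, by decreasing $|I|$;
\item the $Z_{I,m}$ with $-1\leq m\leq k-4$, by increasing $m$ and then increasing $|I|$.
\end{enumerate}
The $Z'_t$ and the $Z_{J,m}$ are exactly the objects (\ref{eq:diag}), and we take them as $\mathfrak Z_k$.

By (\ref{eq:comp}), the components of $Z_{I,m}$ are shifts of the $V_{m+|I'|}(-I')$ with $I'\subseteq I$. Thus $\cY_m$ is generated by the $Z_{I,m}$ and $V_m\otimes\cO$. The component of $Z'_t$ for $I=\emptyset$ is $V_t\otimes\cO$. Its other components are $\RG(\cO(t-|I|))\otimes\cO(-I)$ up to shift, and lie in $\cY_{t-2|I|}$ or $\cY_{-t-2}$. Induction on $m$ now shows that $\mathfrak X_k$ generates the required subcategory.

Finally we check semi-orthogonality. Let $j\in I$. The left adjoint of pullback along the projection forgetting $j$ sends $Z_{I,m}$ to a shift of $Z_{I\setminus j,m+2}$, or of $V_{m+2}\otimes\cO$ if $I=\{j\}$. By (\ref{eq:m}),
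\begin{equation}\label{eq:ZZ}
\Hom(Z_{I,m},Z_{I',m})=0\ \text{ if }I\not\subseteq I',\qquad \Hom(Z_{I,m},V_m\otimes\cO)=0 .
\end{equation}
So groups (2) and (3) together form an exceptional collection. Moreover,
\[
\Hom(V_{m+|I|}(-I),Z'_t)=(V_{m+|I|}\otimes V_{t+|I|})^G,
\]
and so $\Hom(\cY_m,Z'_t)=0$ for $m\neq t$. This covers every object that follows $Z'_t$ except the $Z_{I,t}$. For these, (\ref{eq:m}) and (\ref{eq:ZZ}) give $\Hom(Z_{I,t},Z'_t)=\Hom(Z_{I,t},V_t\otimes\cO)=0$.
\end{proof}

\section{Exceptional collections for the cuspidal block}\label{sec:main}

Let $K\subseteq N$. A subcategory of $\cD_N$ is \emph{$K$-stable} if it is preserved by $\varphi_i^*\varphi_{i*}$ for all $i\in K$. For $K$-stable admissible subcategories $\cA'\subseteq\cA$, define
\[
(\cA/\cA')^K=\{Y\in\cA/\cA':\ \varphi_i^*\varphi_{i*}Y\in\cA'\text{ for all }i\in K\}.
\]
Thus $\cC_N=(\cD_N/0)^N$.

\begin{lemma}\label{lem:filt}
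Let $\cA_0\subseteq\cA_1\subseteq\dots\subseteq\cA_s$ be $K$-stable and admissible. Then $(\cA_s/\cA_0)^K$ has a canonical semi-orthogonal decomposition whose components are equivalent to the $(\cA_t/\cA_{t-1})^K$.
\end{lemma}

\begin{proof}
Identify $\cA/\cA'$ with $\cA\cap\cA'^\perp$. If $Y\in\cA'^\perp$ and $\varphi_i^*\varphi_{i*}Y\in\cA'$, then
\[
\Hom(\varphi_{i*}Y,\varphi_{i*}Y)=\Hom(\varphi_i^*\varphi_{i*}Y,Y)=0 .
\]
So $(\cA/\cA')^K$ consists of the $Y\in\cA\cap\cA'^\perp$ with $\varphi_{i*}Y=0$ for all $i\in K$.

It suffices to treat $s=2$. Given $Y\in(\cA_2/\cA_0)^K$, take the triangle $Y_1\to Y\to Y_2$ with $Y_t\in\cA_t\cap\cA_{t-1}^\perp$. For $i\in K$ we have $\varphi_i^*\varphi_{i*}Y_2\cong\varphi_i^*\varphi_{i*}Y_1[1]\in\cA_1$. Hence $\varphi_{i*}Y_2=0$, and then also $\varphi_{i*}Y_1=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K,L\subseteq N$, and suppose either that $L=\emptyset$, or that $K\subseteq L$ and $|N\setminus L|\geq2$. Then $(\cD_N/\cU_L)^K$ has a full exceptional collection that is equivariant for the group of permutations of $N$ preserving $K$ and $L$.
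\end{theorem}

\begin{proof}
We use induction on $|N|$. For $|N|\leq3$ the category is zero or is generated by $\cO$.

For $j\geq2$ and $v\geq0$, let $\cA_{j,v}$ be generated by $\cU_L$ and the images of those $\Phi_{\bS,a}$ for which either $|\bS|>j$, or $|\bS|=j$ and $|a|\leq v$. Ordered by decreasing $j$ and then increasing $v$, these subcategories form a finite invariant filtration from $\cU_L$ to the subcategory $\cA$ generated by $\cU_L$ and $\cT_N$. For $i\in K$, Lemma \ref{lem:forget} shows that $\varphi_{i*}$ and $\varphi_i^*$ respect the filtrations for $(N,L)$ and $(N\setminus i,L\setminus i)$. In particular each term is $K$-stable.

A tail block lies in $\cU_L$ if one of its tails is contained in $L$. Otherwise it lies in ${}^\perp\cU_L$, by Lemma \ref{lem:sod}(1). So $\cA$ has a semi-orthogonal decomposition into $\cU_L$ and the tail blocks of the second kind, and each $\cA_{j,v}$ is generated by some of these components. Each term is therefore admissible. By Lemma \ref{lem:filt}, it is enough to find a full equivariant exceptional collection in each $(\cA_{j,v}/\cA_{j,v-1})^K$ and in $(\cD_N/\cA)^K$.

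\textbf{The tail pieces.} By (A), the quotient $\cA_{j,v}/\cA_{j,v-1}$ decomposes into the blocks
\[
\cH_{\bS,a}\cong\cD_{\bS\sqcup R}/\cU_R
\]
with $|\bS|=j$, $|a|=v$, and no tail contained in $L$. Let $i\in K$, and consider the functor induced by $\varphi_{i*}$ to the corresponding quotient for $N\setminus i$. If $i$ lies on a tail of $\bS$, it kills $\cH_{\bS,a}$, by Lemma \ref{lem:forget}(2). If $i\in R$, it maps $\cH_{\bS,a}$ to the block with the same index, and acts as pushforward on $\cD_{\bS\sqcup R}/\cU_R$, by Lemma \ref{lem:forget}(1).

The order in Lemma \ref{lem:sod}(3) does not depend on $N$, so (C) applies. It follows that $(\cA_{j,v}/\cA_{j,v-1})^K$ has a semi-orthogonal decomposition into the categories
\[
(\cD_{\bS\sqcup R}/\cU_R)^{K\cap R}.
\]
Since $|\bS|\geq2$ and $|\bS\sqcup R|<|N|$, the induction hypothesis applies to each of them. The stabilizer of $(\bS,a)$ acts on $\bS\sqcup R$ preserving $R$ and $K\cap R$, and $\Phi_{\bS,a}$ is equivariant for it. We conclude by (B).

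\textbf{The last piece.} By Theorem \ref{thm:equiv}, $\cD_N/\cA\cong\cW_N/\cZ_L$. By Lemma \ref{lem:Psi}(1), the functor $\varphi_{i*}$ becomes pushforward along the projection forgetting the factor $i$. If $L=\emptyset$, take the collection consisting of $\cO$ and the bundles (\ref{eq:window}). Otherwise take the collection of Proposition \ref{prop:adapted} and discard the members that generate $\cZ_L$. In both cases we obtain, by (A), a full equivariant exceptional collection in $\cW_N/\cZ_L$.

Each member carries a set $E$, which is empty for $\cO$. For $i\in K$, pushforward kills the members with $i\in E$. It sends the others bijectively to the members of the corresponding collection for $N\setminus i$, in a semi-orthogonal order. By (C), the members with $E\supseteq K$ form a full exceptional collection in $(\cD_N/\cA)^K$, and this collection is equivariant.
\end{proof}

\begin{corollary}\label{cor:main}
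For every $N$, the cuspidal block $\cC_N$ has a full $S_N$-equivariant exceptional collection. Moreover, one can choose full equivariant exceptional collections on all the spaces $\M_N$ at once, so that pullback along any forgetful map takes members to members.
\end{corollary}

\begin{proof}
Take $K=N$ and $L=\emptyset$ in Theorem \ref{thm:main}. For the second claim, fix one such collection for each cardinality. By equivariance it determines a collection in $\cC_E$ for every set $E$ of that size. Now use the decomposition (\ref{eq:cusp}).
\end{proof}

\begin{example*}[\ref{ex}, continued]
The last piece contributes $\lfloor n/2\rfloor-1$ objects to the cuspidal block of $\M_{0,n}$. For $n=6$ we obtain $10+2=12$ objects. For $n=7$, the blocks with two tails of size $3$ have $|R|=1$ and contribute nothing, which leaves $70+2=72$ objects. Equation (\ref{eq:cusp}) then gives a collection on $\M_{0,7}$ of length
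\[
72+7\cdot12+21\cdot1+35\cdot1+1=213,
\]
which is the Euler characteristic of $\M_{0,7}$.
\end{example*}

\end{document}
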